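\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\newtheorem*{ThC}{Theorem C}
\newtheorem*{ThD}{Theorem D}
\newtheorem*{PrA}{Problem 1}
\newtheorem*{PrB}{Problem 2}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\begin{document}
\title[Groups of central type of arbitrary order]{Groups of central type of arbitrary order,
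symplectic towers and the number of maximal connected matrix gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ginosar and Schnabel showed that for square-free $n$, the groups of central type of order $n^2$
are symplectic semidirect products of two abelian groups. We extend this to every $n$: a
non-nilpotent group of central type is a relatively symplectic product of a nilpotent normal
subgroup and a group of central type of smaller Fitting height, and conversely. We determine
exactly the integers $n$ for which this product is always semidirect. They include all cube-free
integers, for which at most three layers occur and the possible actions are listed. Finally, we
prove that there are $p^{m^3/3+O(m^2)}$ groups of central type of order $p^{2m}$, and we estimate
the number of maximal connected gradings of $M_n(\C)$ for every $n$.
\end{abstract}

\maketitle
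\tableofcontents

\section{Introduction}

Let $G$ be a finite group and let $f\in Z^2(G,\C^*)$. The twisted group algebra $\C^fG$ has a
basis $\{u_g\}_{g\in G}$ with $u_gu_{g'}=f(g,g')u_{gg'}$. For $S\le G$ we write $k_f(S)$ for the
number of simple components of $\C^fS$. The cocycle $f$ is \emph{non-degenerate} if $k_f(G)=1$,
and $G$ is \emph{of central type} if it carries such a cocycle.

These groups govern the gradings of matrix algebras. The maximal connected grading classes of
$M_n(\C)$ correspond to the isomorphism types of pairs $(G,[f])$ with $f$ non-degenerate and
$|G|$ dividing $n^2$ (see \cite{EK} and \cite[\S1]{GS}). This led Y.~Ginosar and O.~Schnabel
\cite{GS} to two problems.

\begin{PrA}
Which groups of order $n^2$ are of central type?
\end{PrA}
\begin{PrB}
When do two non-degenerate classes of $G$ differ by an automorphism?
\end{PrB}

Their main theorem \cite[Theorem A]{GS} answers Problem 1 for square-free $n$. The groups in
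question are
\begin{equation}\label{GSform}
G=(C_m\times C_m)\rtimes(C_k\times C_k),\qquad n=mk,\quad G'=C_m\times C_m,
\end{equation}
with an action via $\SL_2(\Z/m)$. They also give criteria for coprime semidirect products and for
groups with abelian Sylow subgroups \cite[\S3.3]{GS}. The case $n=p^2$ was settled by Schnabel
\cite{Sch}. For general $n$, non-degeneracy is detected on Sylow subgroups \cite{DJ}, groups of
central type are solvable \cite{HI}, and every solvable group embeds in one of them \cite{Ga}.
There are also criteria for cocycles that are trivial on a large abelian normal subgroup
\cite{EG,BG} or on two complementary subgroups \cite{BGNT}.

Our first result is a version of \eqref{GSform} with no hypothesis on $n$. Recall that each term
of the \emph{lower Fitting series} of $G$ is the smallest normal subgroup of the preceding term
with a nilpotent quotient. Let $G$ be solvable and not nilpotent. Let $L$ be the last non-trivial
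term of this series, and let $K$ be the term before it. Choose a Hall $p'$-subgroup $X^p$ of $K$
for every prime $p$, and put
\begin{equation}\label{LHD}
H=\bigcap_pN_G(X^p),\qquad D=L\cap H.
\end{equation}
This is one of P.~Hall's relative system normalizers. It is unique up to conjugacy, its Fitting
height is smaller than that of $G$, and $G=LH$ (Lemma \ref{hall}). In \eqref{GSform}, the groups
$L$ and $H$ are the two factors.

\begin{definition}\label{relsymp}
The action of $H$ on $L$ is \emph{symplectic relative to} $f_H\in Z^2(H,\C^*)$ if there is
$f_L\in Z^2(L,\C^*)$, agreeing with $f_H$ on $D$, such that
\begin{enumerate}
\item $k_{f_L}(L)=k_{f_L}(D)$, and
\item the action lifts to an action of $H$ on the algebra $\C^{f_L}L$, which agrees on
$\C^{f_H}D$ with conjugation in $\C^{f_H}H$, and in which every $g\in D$ acts as conjugation by
$u_g$.
\end{enumerate}
\end{definition}

When $D=1$, this just means that $H$ fixes a non-degenerate class of $L$ (see \S\ref{towers}).
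That is, the action is \emph{symplectic} in the sense of \cite{GS}.

\begin{ThA}
Let $G$ be a solvable, non-nilpotent group, with $L,H,D$ as above. A cocycle $f\in Z^2(G,\C^*)$
is non-degenerate if and only if it is non-degenerate on $H$ and $k_f(L)=k_f(D)$. The group $G$
is of central type if and only if $H$ carries a non-degenerate cocycle relative to which its
action on $L$ is symplectic.
\end{ThA}

Theorem A is proven in \S\ref{proofA}. It is natural to ask when it yields a semidirect product
of groups of central type, as in \eqref{GSform}.

\begin{definition}\label{towerdef}
A \emph{symplectic tower} of height $h$ is a group
$$N_1\rtimes(N_2\rtimes(\cdots\rtimes N_h)),$$
where the $N_i$ are non-trivial nilpotent groups of central type, and for every $i<h$:
\begin{itemize}
\item[(T1)] the action of $N_{i+1}\cdots N_h$ on $N_i$ is symplectic;
\item[(T2)] for every prime $p$, the Hall $p'$-subgroup of $N_{i+1}$ fixes no non-trivial element
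of the Sylow $p$-subgroup of $N_i$.
\end{itemize}
\end{definition}

Condition (T2) makes the $N_i$ the factors of the lower Fitting series. It plays the role of the
condition on $G'$ in \eqref{GSform}. The orders of the $N_i$ need not be coprime.

For distinct primes $p,q$, let $d=d(p,q)$ be the multiplicative order of $p^2$ modulo $q$, and let
$$\kappa(p,q)=\begin{cases}
2d&\text{if }p\nmid d,\\
d&\text{if }p\mid d\text{ and }p>2,\\
d+1&\text{if }p\mid d\text{ and }p=2.
\end{cases}$$
Write $v_p(n)$ for the exponent of $p$ in $n$. We call $n>1$ \emph{admissible} if
$v_p(n)\le\kappa(p,q)$ for all distinct prime divisors $p,q$ of $n$. Since $\kappa(p,q)\ge2$, all
cube-free integers are admissible. The only non-admissible integers up to $100$ are
$24,48,54,72,80$ and $96$.

\begin{ThB}
\leavevmode
\begin{enumerate}
\item Every symplectic tower is of central type. Its non-degenerate classes correspond, by
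restriction, to the tuples $([f_1],\dots,[f_h])$ in which $[f_i]$ is a non-degenerate class of
$N_i$ fixed by $N_{i+1}\cdots N_h$. Two towers with non-degenerate classes are isomorphic as
pairs $(G,[f])$ if and only if some isomorphism matches their subgroups $N_i$ and their classes
$[f_i]$.
\item If $n$ is admissible, then every group of central type of order $n^2$ is a symplectic tower.
\item If $n$ is not admissible, then some group of central type of order $n^2$ is not a symplectic
tower. It can be chosen so that $|L|$ is not a square.
\end{enumerate}
\end{ThB}

Theorem B is proven in \S\S\ref{towers}--\ref{sharp}. For cube-free $n$ it can be made explicit.
The Sylow subgroups of the top layer $N_h$ are then $C_p\times C_p$ or groups of order $p^4$ from
the list in \cite{Sch}, and the other layers are as follows.

\begin{ThC}
Let $n>1$ be cube-free. The groups of central type of order $n^2$ are the symplectic towers of
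this order, and their height is at most $3$. Given (T2), condition (T1) holds if and only if each
Sylow subgroup $P\neq1$ of $N_i$, with the action of $N_{i+1}\cdots N_h$ written in a suitable
basis, is one of the following.
\begin{enumerate}
\item $P=C_{p^e}\times C_{p^e}$ with $e\le2$, and the action is via $\SL_2(\Z/p^e)$.
\item $P=C_p^4$, and the action is via $\Sp_4(p)$.
\item $p\ge5$, $P$ is given by $[e_1,e_2]=e_3$, and the action is via
$$\{\diag(a,a^{-2},a^{-1},a^2):a\in\F_p^*\}.$$
\item $p\equiv1\pmod5$, $P$ is given by $[e_1,e_2]=e_3$, $[e_1,e_3]=e_4$, and the action is via
$$\{\diag(a,a^2,a^3,a^4):a^5=1\}.$$
\end{enumerate}
In (3) and (4), $P$ is the group of exponent $p$ attached by the Lazard correspondence to the Lie
algebra over $\F_p$ with basis $e_1,\dots,e_4$ and the indicated non-zero brackets.
\end{ThC}

The proof is in \S\ref{cubefree}. There we also recover \eqref{GSform}, and solve Problem 2
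explicitly for square-free $n$ (Corollary \ref{sqfree}).

For general $n$, Theorem A is a recursive description rather than a list, and it takes nilpotent
groups as its input. Our last result, proven in \S\ref{count}, measures how long a list would be.
Let $c(n)$ be the number of groups of central type of order $n^2$, and let $s(n)$ be the number of
pairs $(G,[f])$ with $|G|=n^2$ and $f$ non-degenerate, both up to isomorphism.

\begin{ThD}
For every prime $p$ and every $m\ge1$,
$$p^{\frac13m^3-4m^2}\le c(p^m)\le s(p^m)\le p^{\frac13m^3+12m^2}.$$
For every $n>1$, the numbers $c(n)$, $s(n)$ and the number of maximal connected grading classes of
$M_n(\C)$ are all of the form
$$n^{O(\mu)}\prod_{p\mid n}p^{\,v_p(n)^3/3},\qquad \mu=\max_pv_p(n),$$
with an absolute implied constant.
\end{ThD}

This is a counterpart of the enumeration of all finite groups by Higman, Sims and Pyber
\cite{BNV,Py}, which was recently sharpened in \cite{LQ,SX}.

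\section{Non-degenerate cocycles and coprime action}

\subsection{Preliminaries}\label{prelim}
We use the standard facts on coprime action freely. For a nilpotent group $N$ we write
$N=N_p\times N_{p'}$, and we note that $k_f(N)=\prod_pk_f(N_p)$.

\begin{theorem}[\cite{DJ}, \cite{HI}]\label{known}
A cocycle is non-degenerate if and only if it is non-degenerate on a Sylow $p$-subgroup for every
prime $p$. Groups of central type are solvable.
\end{theorem}

For a $p$-subgroup $S\le G$, the number $k_f(S)$ depends only on the $p$-part of $[f]$. This
$p$-part is inflated from $G/N$ whenever $N$ is a normal $p'$-subgroup. It is represented by a
central extension $\hat G$ of $G$ by a cyclic $p$-group $Z$, together with a faithful character
$\lambda$ of $Z$. If $\hat S$ is the preimage of $S$, then $k_f(S)=|\Irr(\hat S|\lambda)|$, and
$k_f(S)=1$ implies $Z(\hat S)=Z$. A $p'$-subgroup $X\le G$ lifts uniquely to a subgroup of
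$\hat G$, which we also call $X$. If $X$ normalizes $S$, then $C_{\hat S}(X)$ is the preimage of
$C_S(X)$.

The Glauberman correspondence was applied to groups of central type in \cite{HI}, and together
with the following theorem of Dade and Turull in \cite{NR}.

\begin{theorem}[{\cite[Chapter 13]{Is}, \cite{Da,Tu}; see also \cite[\S11]{La}}]\label{DT}
Let $M$ be a normal $q'$-subgroup of a finite group $\Gamma$, let $X$ be a $q$-subgroup with
$MX\lhd\Gamma$, and let $D=C_M(X)$. There is an $N_\Gamma(X)$-equivariant bijection
$\theta\mapsto\theta^*$ from the $X$-invariant irreducible characters of $M$ onto $\Irr(D)$, such
that $\theta^*$ is a constituent of $\theta|_D$ and
$$|\Irr(MT|\theta)|=|\Irr(T|\theta^*)|\quad\text{whenever }D\le T\le N_\Gamma(X).$$
\end{theorem}

\begin{lemma}\label{local}
Let $f\in Z^2(G,\C^*)$, let $M\lhd G$ be a $p$-subgroup, and let $X$ be a solvable $p'$-subgroup.
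Let $T$ be a $p$-subgroup of $N_G(X)$ containing $D=C_M(X)$. Then $k_f(M)\ge k_f(D)$, and
$$k_f(MT)=1\iff k_f(T)=1\text{ and }k_f(M)=k_f(D).$$
\end{lemma}
\begin{proof}
Suppose first that $X$ is a $q$-group, and apply Theorem \ref{DT} in $\hat MX\hat T$. Let
$\Omega=\Irr(\hat M|\lambda)$. The fixed set $\Omega^X$ corresponds $T$-equivariantly to
$\Irr(\hat D|\lambda)$. Thus it is non-empty and $T$-stable, and $k_f(M)\ge k_f(D)$, with equality
exactly when $\Omega^X=\Omega$. If $k_f(MT)=1$, then $T$ is transitive on $\Omega$ by Clifford's
theorem, so $\Omega^X=\Omega$. Whenever $\Omega^X=\Omega$, summing over the $T$-orbits gives
$k_f(MT)=k_f(T)$. This proves the equivalence.

In general, let $X_1\ne1$ be a characteristic subgroup of $X$ of prime power order, and let
$M_1=C_M(X_1)$. Apply the first case to $(M,X_1,M_1T)$. Apply induction on $|X|$ to
$(M_1,X/X_1,T)$ in the group $M_1XT/X_1$. We get $k_f(M)\ge k_f(M_1)\ge k_f(D)$, and the two
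equivalences combine to the required one.
\end{proof}

\begin{lemma}\label{split}
Let $G=N\rtimes Y$, and let $B$ be a $Y$-module on which $N$ acts trivially. Suppose that for
every prime $p$, some normal $p'$-subgroup of $Y$ has no non-zero fixed point on the $p$-part of
$\Hom(N,B)$. Then restriction is an isomorphism
$$H^2(G,B)\cong H^2(N,B)^Y\times H^2(Y,B).$$
\end{lemma}
\begin{proof}
The hypothesis gives $H^i(Y,\Hom(N,B))=0$ for all $i$. So the row $E_2^{*,1}$ of the
Lyndon--Hochschild--Serre spectral sequence vanishes. The differentials into the row $E^{*,0}$
vanish because the extension splits.
\end{proof}

\subsection{Proof of Theorem A}\label{proofA}
The next lemma is classical, and we include its short proof.

\begin{lemma}\label{hall}
In the notation of \eqref{LHD}, $H$ is unique up to conjugacy, $G=LH$, and $H\cap K$ is nilpotent.
Moreover, $L_p=[L_p,X^p]$ and $D_p=C_{L_p}(X^p)$ for every $p$.
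\end{lemma}
\begin{proof}
Both $L$ and $K/L$ are nilpotent, so $L_{p'}\le X^p$ and $L_pX^p\lhd G$. Hence every Hall
$p'$-subgroup of $K$ is conjugate to $X^p$ by some $l_p\in L_p$. The element $\prod_pl_p$ performs
these conjugations for all $p$ at once. Thus $L$ is transitive on the possible families $(X^p)_p$,
which gives the first two claims. The group $H\cap K$ has the normal $p$-complement $H\cap X^p$
for every $p$, so it is nilpotent.

The normal closure of $X^p$ in $K$ is $X^p[L_p,X^p]$. Its index is a power of $p$, so it contains
$L$, and therefore $L_p=[L_p,X^p]$. Finally, an element of $L$ normalizes $X^p$ if and only if its
$p$-part does, and $N_{L_p}(X^p)=C_{L_p}(X^p)$.
\end{proof}

Let $T$ be a Sylow $p$-subgroup of $H$. It contains $D_p$, and $L_pT$ is a Sylow $p$-subgroup of
$G$. By Lemma \ref{local}, $f$ is non-degenerate on $L_pT$ if and only if it is non-degenerate on
$T$ and the inequality $k_f(L_p)\ge k_f(D_p)$ is an equality. Letting $p$ vary and using Theorem
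\ref{known}, we obtain the first assertion of Theorem A.

If $f$ is non-degenerate, it follows that its restrictions to $H$ and $L$ satisfy Definition
\ref{relsymp}, with $g\in H$ acting as conjugation by $u_g$.

Conversely, let $f_H$ be non-degenerate and let $f_L$ be as in that definition. Let
$\tilde L,\tilde H,\tilde D$ be the groups of homogeneous units in the three twisted group
algebras. By Definition \ref{relsymp}(2), the set $\{(u^{-1},u):u\in\tilde D\}$ is a subgroup of
$\tilde L\rtimes\tilde H$ which is centralized by $\tilde L$ and normalized by $\tilde H$. The
quotient is a central extension of $G$ by $\C^*$, in which the preimages of $L$ and $H$ are
$\tilde L$ and $\tilde H$. Its class is non-degenerate by the first assertion. \qed

\section{Symplectic towers}

\subsection{Proof of Theorem B(1)}\label{towers}
Let $G$ be a tower of height $h\ge2$. By (T2), $[(N_i)_p,(N_{i+1})_{p'}]=(N_i)_p$ for $i<h$. So
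the terms of the lower Fitting series are the subgroups $N_1\cdots N_i$. In particular $L=N_1$ and
$K=N_1N_2$. Take $X^p=(N_1)_{p'}(N_2)_{p'}$. Then $D=1$ by (T2) and Lemma \ref{hall}, and hence
$H=N_2\cdots N_h$.

By (T2) and Lemma \ref{split},
$$H^2(G,\C^*)\cong H^2(L,\C^*)^H\times H^2(H,\C^*).$$
By Theorem A, a class is non-degenerate exactly when both of its components are. Induction on $h$
gives the correspondence with tuples.

An isomorphism between two towers respects $L$. By Lemma \ref{hall}, it also respects $H$ after
composition with an inner automorphism. Repeating this inside $H$, we can make it respect every
$N_i$. Inner automorphisms act trivially on cohomology, so the last assertion follows. \qed

\subsection{Proof of Theorem B(2)}
The function $\kappa$ comes from the following result.

\begin{proposition}\label{key}
In the setting of Lemma \ref{local}, suppose that $X$ is a $q$-group, $M=[M,X]\neq1$, and
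$k_f(MT)=1$. Write $|MT|=p^{2e}$. Then $e\ge d(p,q)$. If $e\le\kappa(p,q)$, then $D=1$.
\end{proposition}
\begin{proof}
Put $d=d(p,q)$. By Lemma \ref{local}, $k_f(T)=1$. So $|T|=p^{2s}$ for some $s$, and
$[M:D]=p^{2(e-s)}>1$. Since $|M|\equiv|D|\pmod q$, the number $d$ divides $e-s$. This proves the
first claim.

Assume that $e\le\kappa(p,q)$ and $D\ne1$. Then $s\ge1$ and $e\le2d$, so $e=d+s$. Therefore
\begin{equation}\label{cases}
[M:D]=p^{2d},\quad\text{and either }p\nmid d,\text{ or }p=2\text{ and }|T|=4.
\end{equation}
We show that $\hat T$ centralizes $\hat D$, which contradicts $Z(\hat T)=Z$. Put
$M_0=[\hat M,X]$, so that $\hat M=M_0Z$ and $M_0=[M_0,X]$. As $X$ has no non-trivial fixed point
on $M/M'$, we have $D\le M'$. It is thus enough to prove that $\hat T$ centralizes $\hat M'$.

\emph{Step 1: the case $q=2$.} Here $d=1$. The group $M$ is non-abelian and $[M:D]=p^2$, so
$D=M'$ and $M/D\cong C_p\times C_p$. The normal subgroup $\hat D$ of $\hat MX$ is centralized by
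$X$, hence by $M_0$. So $\hat D\le Z(\hat M)$ and $|\hat M'|=p$. The $p$-group $\hat T$
therefore centralizes $\hat M'$. From now on $q$ is odd.

\emph{Step 2: the weights of $X$.} Let $W$ be the direct sum of the non-trivial $X$-composition
factors of $M$. It has dimension $2d$ over $\F_p$. Let $o$ be the order of $p$ modulo $q$. Either
$o=2d$, or $o=d$ is odd.

Over $\bar\F_p$, a non-trivial irreducible $\F_pX$-module is the sum of a Galois orbit of
irreducible modules. Their degree is a power of $q$, and the length of the orbit is $o$ times a
power of $q$. Since $2d<qo$, every irreducible summand of $W$ has dimension $o$ and splits into
distinct linear characters $\chi^{p^i}$. Such a summand is self-dual exactly when $o$ is even.

If $o=2d$, then $W$ is irreducible. If $o=d$, then $W$ has two summands, and we claim that they
are dual to each other. Take the first lower central factor $\gamma_j(M)/\gamma_{j+1}(M)$ with a
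trivial composition factor. It exists since $D\ne1$, and $j\ge2$. It is a quotient of
$(\gamma_{j-1}(M)/\gamma_j(M))\otimes(M/M')$. Hence $W$ contains some irreducible module as well
as its dual, which proves the claim.

In both cases $W$ is multiplicity-free, and its weights are $2d$ distinct characters
$\chi^{\pm p^i}$. The group $\bar X=X/C_X(M)$ is faithful on $W$, so it is cyclic and $\chi$ is
faithful on it. Let $T_0=C_T(\bar X)$, which contains $D$. Since $T$ permutes the weights, $T/T_0$
embeds in the cyclic subgroup $\langle-1,p\rangle\le\Aut(\bar X)$ of order $2d$. By \eqref{cases},
either $T=T_0$, or $p=2$ and the elements of $T\setminus T_0$ invert $\bar X$.

\emph{Step 3: $\hat T_0$ centralizes $\hat M$.} The group $C_X(M)$ centralizes $\hat M$, so the
actions of $\hat T_0$ and $X$ on $M_0$ commute. Suppose that $B=[M_0,\hat T_0]\ne1$, and let
$B/B_1$ be a chief factor of $M_0X\hat T_0$. The group $M_0\hat T_0$ acts on this factor as a
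normal $p$-subgroup, hence trivially. So $B/B_1$ is an irreducible $X$-module. For a suitable
$t\in\hat T_0$, the map $g\mapsto[g,t]B_1$ is a non-trivial $X$-homomorphism $M_0/B\to B/B_1$. As
$M_0=[M_0,X]$, the module $B/B_1$ is non-trivial. It then occurs twice in $W$, contrary to Step 2.

\emph{Step 4: conclusion.} We are done if $T=T_0$. Otherwise $p=2$, and we take any
$t\in T\setminus T_0$. By Step 3, $\hat D\le Z(\hat M)$. Since $t$ inverts the weights, $M/D$ has
no proper non-trivial $X\langle t\rangle$-invariant subgroup. Thus $M/D$ is elementary abelian,
and we identify it with $W$.

Commutation gives an equivariant surjection $\Lambda^2W\to\hat M'$. As $X$ centralizes
$\hat M'\le\hat D$, the subspace $(\Lambda^2W)^X$ already maps onto $\hat M'$. Over $\bar\F_2$,
this subspace is the sum of the lines $W_\psi\wedge W_{\psi^{-1}}$, where the $W_\psi$ are the
weight spaces. The $2$-element $t$ stabilizes each of these lines, so it acts trivially on them.
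Hence $\hat T$ centralizes $\hat M'$.
\end{proof}

Now let $n$ be admissible, and let $f$ be a non-degenerate cocycle on a group $G$ of order $n^2$.
Then $G$ is solvable, and we may assume that it is not nilpotent.

Fix $p$ and work in $\bar G=G/L_{p'}$, from which the $p$-part of $[f]$ is inflated. The image of
$X^p$ is nilpotent. Let $X_q$ be its Sylow $q$-subgroup, and let $M_q=[L_p,X_q]$. Both $M_q$ and
$M_qX_q$ are normalized by $L_p$ and by $H$, so they are normal in $\bar G$. By the Frattini
argument, $\bar G=M_qN_{\bar G}(X_q)$. A Sylow $p$-subgroup $T$ of $N_{\bar G}(X_q)$ contains
$C_{M_q}(X_q)$, and $M_qT$ is a Sylow $p$-subgroup of $\bar G$. Proposition \ref{key} gives
$C_{M_q}(X_q)=1$.

By Lemma \ref{hall}, $L_p=\prod_qM_q$. So $X^p$ has no trivial composition factor on $L_p$, that
is, $D_p=1$. Thus $G=L\rtimes H$, and by Theorem A the cocycle $f$ is non-degenerate on both $L$
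and $H$.

Divisors of admissible integers are admissible. By induction, $H$ is a tower
$N_2\rtimes(\cdots\rtimes N_h)$, and $N_2=H\cap K$ because $H\cong G/L$. Put $N_1=L$. The
restriction of $[f]$ to $L$ is $H$-invariant, which is (T1). Since $X^p=L_{p'}(N_2)_{p'}$, the
equality $D_p=1$ is (T2). \qed

The same argument extends \cite[Corollary B]{GS}, which is the square-free case of the following.

\begin{corollary}
All groups of central type of order $n^2$ are nilpotent if and only if $v_p(n)<d(p,q)$ for all
distinct prime divisors $p,q$ of $n$.
\end{corollary}
\begin{proof}
In a non-nilpotent group, one of the subgroups $M_q$ above is non-trivial, and then
$v_p(n)\ge d(p,q)$ by Proposition \ref{key}. Conversely, for $d=d(p,q)$, an element of order $q$
in $\SL_2(p^d)$ gives a tower $\F_{p^d}^2\rtimes(C_q\times C_q)$. Multiply it by a suitable
$C_k\times C_k$.
\end{proof}

\subsection{Proof of Theorem B(3)}\label{sharp}
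Fix distinct primes $p,q$, and let $d=d(p,q)$. Put $r=4$ if $p=2$ and $d$ is even, and $r=p$
otherwise.

\begin{lemma}\label{data}
There are an $\F_p$-space $W$ with $r|W|^{1/2}=p^{\kappa(p,q)+1}$, operators $x,t\in\GL(W)$, and a
non-degenerate $x$-invariant alternating form $\omega$ on $W$, such that
\begin{enumerate}
\item $x$ has order $q$ and no non-zero fixed vector, $t^r=1$, and $txt^{-1}=x^\nu$ for some
$\nu\in\F_q^*$;
\item the form $\omega'(v,w)=\omega(tv,tw)-\omega(v,w)$ is non-zero and $t$-invariant.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $p\nmid d$. Let $V=\F_{p^d}^2$ with the form
$\omega_0=\operatorname{Tr}_{\F_{p^d}/\F_p}\circ\det$, and let $x\in\SL_2(p^d)$ have order $q$.
Let $x$ act diagonally on $W=V\oplus V$, and put
$$t(v_1,v_2)=(v_1+v_2,v_2),\qquad\omega(v,w)=\omega_0(xv_1,w_2)-\omega_0(xw_1,v_2).$$
Then $\nu=1$ and $\omega'(v,w)=\omega_0((x+x^{-1})v_2,w_2)$. This is $t$-invariant, and it is
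non-zero because $x^2\ne-1$.

Suppose that $p\mid d$. Then $q$ is odd, and $\Gamma=\langle-1,p\rangle\le\F_q^*$ has order $2d$.
Choose $\nu\in\Gamma$ of order $r$ and $\xi\in\bar\F_p^*$ of order $q$. Let
$$W=\F_p[z]\Big/\Big(\prod_{\gamma\in\Gamma}(z-\xi^\gamma)\Big).$$
Let $x$ be multiplication by $z$, and let $t$ be the algebra automorphism $z\mapsto z^\nu$.

Let $\mathcal A$ be the space of $x$-invariant alternating forms on $W$. Its non-zero members are
non-degenerate, since the eigenvalues of $x$ on the radical are closed under inversion and under
$p$-th powers. Over $\bar\F_p$, the space $\mathcal A$ is a direct sum of lines indexed by
$\Gamma/\{\pm1\}$. As $\nu\ne\pm1$, the operator $t$ permutes these lines non-trivially. So $t$ is
a non-trivial unipotent operator on $\mathcal A$, and we may choose $\omega$ in
$\ker(t-1)^2\setminus\ker(t-1)$.
\end{proof}

Let $Y=(\langle x\rangle\times\langle y\rangle)\rtimes\langle t\rangle$, of order $q^2r$, where
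$tyt^{-1}=y^{1/\nu}$. Let $y$ act trivially on $W$. Make $B=(\Z/r)^2$ a $Y$-module, with $x,y$
acting trivially and $t(a,b)=(a+b,b)$. Embed the additive group $\F_p$ in $\Z/r$. Then
$(\omega,\omega'):\Lambda^2W\to B$ is $Y$-equivariant.

The element $x$ has no non-zero fixed point on $\Hom(W,B)$ or on $\operatorname{Ext}(W,B)$. By the
universal coefficient theorem, $H^2(W,B)^Y\cong\Hom(\Lambda^2W,B)^Y$. Lemma \ref{split} now
provides an extension
$$1\to B\to E\to W\rtimes Y\to1$$
in which the preimage $\hat W$ of $W$ has commutator map $(\omega,\omega')$. The subgroup
$Z=\Z/r\oplus0$ is central in $E$. Put $G=E/Z$, a group of order $(p^{\kappa(p,q)+1}q)^2$.

We check that $G$ is of central type. As $\omega$ is non-degenerate, $\hat W$ has an irreducible
character of degree $|W|^{1/2}$ over the character $\psi(a,b)=\exp(2\pi ia/r)$ of $B$. The $r$
conjugates of $\psi$ under $\langle t\rangle$ are distinct. So this character induces irreducibly
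to a Sylow $p$-subgroup of $E$, with degree $r|W|^{1/2}$. Hence $E$ defines a class of $p$-power
order on $G$ which is non-degenerate on a Sylow $p$-subgroup. Next, $t$ acts on
$\langle x,y\rangle$ with determinant $1$. So a non-degenerate class of $\langle x,y\rangle$
extends to a class of order $q$ on $Y$, which we inflate to $G$. By Theorem \ref{known}, the
product of the two classes is non-degenerate.

Let $Q$ be a Sylow $q$-subgroup of $G$, and let $M=[\hat W/Z,Q]\lhd G$. The group $\hat W/Z$ is
the product of $M$ and the central subgroup $B/Z$. Since $\omega'\ne0$, we get $|M'|=p$. As $Q$
has no non-trivial fixed point on $M/M'$, we have $M\cap(B/Z)=M'$. Thus $|M|=p|W|$, which is not a
square.

The quotient $G/M$ is a central extension of $Y$. So the lower Fitting series of $G$ is $G>M>1$
if $\nu=1$, and $G>MQ>M>1$ otherwise. In both cases $L=M$.

If $n$ is not admissible, then $n=p^{\kappa(p,q)+1}qk$ for suitable $p,q,k$. The group
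$G\times C_k\times C_k$ is of central type, has order $n^2$, and has the same subgroup $L$. By
\S\ref{towers} it is not a symplectic tower. \qed

\subsection{Proof of Theorem C}\label{cubefree}
We first recall symplectic reduction. Let $f$ be non-degenerate on a $p$-group $P$, and let
$A\le Z(P)$ have order $p$. A tilde denotes the group of homogeneous units, and $A^\perp\le P$ is
the image of the centralizer of $\tilde A$ in $\tilde P$.

\begin{lemma}\label{reduction}
Commutation identifies $P/A^\perp$ with $\Hom(A,\C^*)$. If $\langle a\rangle$ is a complement to
$\C^*$ in $\tilde A$, then $\widetilde{A^\perp}/\langle a\rangle$ defines a non-degenerate class
of $A^\perp/A$.
\end{lemma}
\begin{proof}
The pairing $P\times A\to\C^*$ is non-trivial because $\C^fP$ has center $\C$. So $P/A^\perp$
permutes the $p$ simple components of $\C^fA$ regularly, and the second claim is the Clifford
correspondence.
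\end{proof}

Let $P$ be a Sylow $p$-subgroup of $N_i$ with $i<h$, and let $Y=N_{i+1}\cdots N_h$. If $P$ is
abelian, its non-degenerate classes are the non-degenerate alternating bicharacters. This gives
cases (1) and (2), in both directions.

Suppose that $P$ is non-abelian and that (T1) holds. Then $|P|=p^4$, so $Y$ is a $p'$-group. By
(T2), $Y$ has no trivial composition factor on $P$. This excludes $p=2$, where $P'$ is cyclic and
so has a characteristic involution.

The subgroup $A=P'\cap Z(P)$ has order $p$. The invariant class extends to $P\rtimes Y$, and by
coprimeness $Y$ normalizes a complement to $\C^*$ in $\tilde A$. By Lemma \ref{reduction},
\begin{equation}\label{weights}
P/A^\perp\text{ is dual to }A,\quad\text{and }Y\text{ has determinant $1$ on }
A^\perp/A\cong C_p\times C_p.
\end{equation}
By \cite[Theorem 1]{Sch} there are three possibilities for $P$.

(i) $P=C_{p^2}\rtimes C_{p^2}$. The $p$-th power map identifies $P/\Phi(P)$ with $\Phi(P)$, which
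contains $P'\cong\Lambda^2(P/\Phi(P))$. So one of the two characters of $Y$ on $P/\Phi(P)$ is the
determinant, and the other is trivial. This is excluded.

(ii) $P$ is the direct product of $C_p$ and the extraspecial group of order $p^3$ and exponent
$p$. Here $A=P'$, so $Z(P)\le A^\perp$. On the factors of $P>A^\perp>Z(P)>A>1$ the group $Y$ acts
by characters $a,b,c,ab$. By \eqref{weights}, $b=a^{-2}$ and $c=a^2$. Since $c\ne1$, we have
$p\ge5$.

(iii) $P$ has class $3$, and has exponent $p$ if $p\ge5$. On the factors of
$P>C_P(P')>P'>A>1$ the characters are $a,b,ab,a^2b$. The character on $P/A^\perp$ is $a$ or $b$.
If it were $b$, the determinant condition in \eqref{weights} would give $a^2b=1$, which is
excluded. So $a^3b=ab^2=1$. Thus $a$ has order $5$, $b=a^2$, and $p\equiv1\pmod5$.

In (ii) and (iii), Maschke's theorem lets us choose the generators of the Lie algebra to be
eigenvectors. This gives cases (3) and (4).

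Conversely, in these two cases the forms
$$e_1^*\wedge e_3^*+e_2^*\wedge e_4^*\qquad\text{and}\qquad e_1^*\wedge e_4^*+e_2^*\wedge e_3^*$$
are, respectively, invariant Lie algebra $2$-cocycles. The resulting central extensions have class
less than $p$, so they give invariant central extensions of $P$ by $C_p$. The preimage of
$\langle e_3,e_4\rangle$ is abelian and normal, and $P$ is transitive on its $p^2$ characters over
a faithful character of $C_p$. So there is an irreducible character of degree $p^2$, and the class
is non-degenerate.

It remains to bound the height. Suppose that $h\ge3$, and let $Y=N_2\cdots N_h$. Take a Sylow
$p$-subgroup $P\neq1$ of $N_1$. By (T2), for some $q\ne p$ the group $Q=(N_2)_q$ has a non-trivial
image $\bar Q$ in $\Aut(P/\Phi(P))$. By (T2) again,
\begin{equation}\label{moves}
N_3\text{ acts non-trivially on }\bar Q.
\end{equation}
So $Y$ acts on $P$ through a non-abelian group, and we are in case (1) or (2). Thus $V=P/\Phi(P)$
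is a symplectic space of dimension at most $4$. The group $\bar Q$ is abelian, because $q\ge5$
whenever $Q$ is non-abelian.

The weights of $\bar Q$ on $V\otimes\bar\F_p$ are closed under inversion, and self-inverse weights
have even multiplicity. Hence they form at most two sets $\{\chi,\chi^{-1}\}$. It follows that $Y$
acts on the weights, and so on $\bar Q$, through a $2$-group. If $h\ge4$, then $N_3$ has trivial
image in every nilpotent quotient of $Y$, contrary to \eqref{moves}. Therefore $h\le3$. \qed

Height $3$ occurs already for $n=12$, in the group
$C_2^2\rtimes(C_3^2\rtimes C_2^2)$ with the action on the first factor via $S_3=\SL_2(2)$.

It does not occur for square-free $n$. Indeed, by the last paragraph of the proof, the Sylow
$2$-subgroup $C_2\times C_2$ of $N_3$ would act non-trivially on $\bar Q$. But then $p$ is odd,
and this subgroup acts on $V$ by the scalars $\pm1\in\SL_2(p)$. So $h\le2$, which is
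\eqref{GSform}. Theorem B(1) refines this as follows.

\begin{corollary}\label{sqfree}
Let $n=mk$ be square-free. For a prime $p\mid m$ let
$$S_p=\{0\ne v\in(\Z/k)^2:(p-1)v=0\text{ or }(p+1)v=0\}/\{\pm1\}.$$
The groups \eqref{GSform} correspond bijectively to the orbits of $\GL_2(\Z/k)$ on
$\prod_{p\mid m}S_p$. The pairs $(G,[f])$, with $G$ as in \eqref{GSform} and $f$ non-degenerate,
correspond bijectively to the orbits of $\SL_2(\Z/k)$.
\end{corollary}
\begin{proof}
The tower is given by one non-trivial homomorphism $C_k\times C_k\to\SL_2(p)$ for each $p\mid m$.
Up to $\GL_2(p)$-conjugacy, such homomorphisms correspond to their pairs of weights
$\{\chi,\chi^{-1}\}$, where $\chi\ne1$ has order dividing $p-1$ or $p+1$. These pairs form the set
$S_p$. Conjugacy under $\SL_2(p)$ gives the same classes, because the image is centralized by a
maximal torus of $\GL_2(p)$, on which the determinant is surjective. Finally, $\GL_2(\Z/l)$ is
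transitive on the non-degenerate classes of $C_l\times C_l$, with stabilizer $\SL_2(\Z/l)$. Now
apply \S\ref{towers}.
\end{proof}

\section{The number of groups of central type}\label{count}

\subsection{The lower bound}
We use the construction of \cite{BG}, which extends that of \cite{EG}. Let $V=\F_p^m$ act by
translations on the space $B$ of affine functions $V\to\F_p$. There is an exact sequence
$0\to\F_p\to B\to V^*\to0$ whose outer terms are trivial modules. So the image of $H^2(V,B)$ in
$H^2(V,V^*)$ has dimension at least
$$\dim H^2(V,V^*)-\dim H^3(V,\F_p)=m\binom{m+1}2-\binom{m+2}3=\frac{m^3-m}3.$$

A class in this image defines a group $G=E/\F_p$ of order $p^{2m}$, where $E$ is an extension of
$V$ by $B$. Let $\zeta=\exp(2\pi i/p)$. The character $b\mapsto\zeta^{b(0)}$ of $B$ has trivial
stabilizer in $V$, so it induces an irreducible character of $E$ of degree $p^m$. Hence $G$ is of
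central type.

The class is determined by $G$, an epimorphism $G\to V$, and an isomorphism of its kernel with
$V^*$. So each group arises from at most $p^{2m^2}p^{m^2}$ classes, and
$c(p^m)\ge p^{m^3/3-4m^2}$.

\subsection{The upper bound}
We count the ways of reversing Lemma \ref{reduction}. This is a finite analogue of the symplectic
double extension of Lie groups, due to Medina and Revoy (see \cite{Me}).

In the notation of that lemma, let $\bar P=A^\perp/A$, with its non-degenerate class $[\bar f]$.
Choose $t\in\tilde P$ with $tat^{-1}=\zeta a$, and let $\tau\in\Aut(\bar P)$ be induced by $t$.

\begin{lemma}\label{double}
If $|\bar P|=p^{2i}$, then at most $p^{8i+1}$ isomorphism types of pairs $(P,[f])$ give rise to a
given triple $(\bar P,[\bar f],\tau)$.
\end{lemma}
\begin{proof}
The group $U=\widetilde{A^\perp}$ is a central extension of $\bar P$ by
$\tilde A=\C^*\times\langle a\rangle$. Its class is $([\bar f],\epsilon)$ for some
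$\epsilon\in H^2(\bar P,\langle a\rangle)$. Conjugation by $t$ shows that
$\tau^*[\bar f]=[\bar f]\cdot\iota(\epsilon)$, where $\iota$ is induced by $a\mapsto\zeta$. The
kernel of $\iota$ is a quotient of $\Hom(\bar P,\C^*)$. This leaves at most $p^{2i}$ choices for
$U$.

The automorphism of $U$ induced by $t$ is known on $\tilde A$ and on $\bar P$. So there are at
most $|\Hom(\bar P,\tilde A)|\le p^{4i}$ choices for it. After rescaling $t$, there are at most
$|U/\C^*|=p^{2i+1}$ choices for $t^p\in U$. These data determine $\tilde P=\langle U,t\rangle$ as
a central extension by $\C^*$, and hence they determine $(P,[f])$.
\end{proof}

Start with a pair of order $p^{2m}$ and reduce repeatedly. We obtain pairs $(P_i,[f_i])$ with
$|P_i|=p^{2i}$ for $0\le i\le m$, and automorphisms $\tau_i\in\Aut(P_i)$ for $i<m$. Let
$r_i=\dim P_i/\Phi(P_i)$, and let $j_i$ be the rank of $\tau_i-1$ on this space. The Frattini
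quotient of $P_{i+1}/A=\langle P_i,t\rangle$ has dimension at most $r_i-j_i+1$. Therefore
$r_{i+1}\le r_i-j_i+2$, and so
\begin{equation}\label{ranks}
j_0+\cdots+j_{m-1}\le2m.
\end{equation}
At most $\binom{3m}{m}\le p^{3m}$ sequences satisfy \eqref{ranks}.

Fix such a sequence, and suppose that $(P_i,[f_i])$ is known. There are at most
$p^{2r_ij_i}\le p^{4mj_i}$ choices for the action of $\tau_i$ on $P_i/\Phi(P_i)$. Each of them is
induced by at most
$$|\Phi(P_i)|^{r_i}=p^{r_i(2i-r_i)}\le p^{i^2}$$
automorphisms. By Lemma \ref{double} and \eqref{ranks},
$$\log_ps(p^m)\le3m+8m^2+\sum_{i=0}^{m-1}(i^2+8i+1)\le\frac{m^3}3+12m^2.$$

\subsection{Proof of Theorem D}
The prime power case has just been proven. Let $n=\prod_pp^{e_p}$. Direct products give
$c(n)\ge\prod_pc(p^{e_p})$.

By a theorem of Pyber \cite{Py}, the number of groups of order $N$ with prescribed Sylow subgroups
is at most $N^{O(\mu(N))}$, where $\mu(N)=\max_pv_p(N)$. With Theorem \ref{known}, this gives
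$c(n)\le n^{O(\mu)}\prod_pc(p^{e_p})$.

By Green's bound \cite{Gr}, the Schur multiplier of a group of order $p^l$ has order at most
$p^{l(l-1)/2}$. Restricting to Sylow subgroups, we get $|H^2(G,\C^*)|\le n^{2\mu}$ for $|G|=n^2$.
Hence $c(n)\le s(n)\le n^{2\mu}c(n)$. Since $\prod_pp^{e_p^2}\le n^\mu$, the estimates for $c(n)$
and $s(n)$ follow.

Finally, the number of maximal connected grading classes of $M_n(\C)$ is $\sum_{l\mid n}s(l)$.
This sum is at least $s(n)$, and each of its at most $n$ terms satisfies the upper bound obtained
for $s(n)$. \qed

\end{document}
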